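# Non-archimedean fake quadrics by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendel and Vdovina classified by computer the arithmetic lattices that uniformize fake quadrics $p$-adically. They found two commensurability classes, each containing seven such lattices, all with torsion. We give a short proof by hand of everything their theorem asserts about these two classes. We reprove only part of the assertion that no other class occurs. Over real quadratic fields we exclude all but two further classes, and we do not treat fields of higher degree.

## 1. Introduction

A *fake quadric* is a minimal surface of general type with $c_1^2=8$, $c_2=4$ and irregularity zero. Quaternionic examples uniformized by $\mathbf H\times\mathbf H$ go back to Kuga and Shavel [Sh]. Džambić [Dž] studied them over real quadratic fields, and Linowitz–Stover–Voight [LSV] listed the possible commensurability classes. Stix and Vdovina [SV] found a non-archimedean analogue in positive characteristic. The first $p$-adic examples are due to Mendel and Vdovina [MV].

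Let $K$ be a real quadratic field in which $p=\mathfrak p\mathfrak q$ splits. Let $B/K$ be a totally definite quaternion algebra of discriminant $\mathfrak d$ prime to $p$. The group
$$G=\operatorname{Aut}_{\mathbf Q_p}(B\otimes\mathbf Q_p)\cong \mathrm{PGL}_2(\mathbf Q_p)^2\rtimes \mathbf Z/2$$
is both the $G_{\mathfrak s}$ and the $H_{\mathfrak s}$ of [MV]. It acts on the product $T=T_{\mathfrak p}\times T_{\mathfrak q}$ of Bruhat–Tits trees and on the product of Drinfeld half planes
$$\Omega=\bigl(\mathbf P^1(\mathbf C_p)\smallsetminus\mathbf P^1(\mathbf Q_p)\bigr)^2 .$$
The norm one groups of the $\mathfrak o_K[1/p]$-orders of $B$ determine a commensurability class of lattices in $G$. We call a lattice $\Gamma$ in this class *admissible* if $\chi(\Gamma)=1$ and $\Gamma$ acts freely on $\Omega$. Varshavsky's work gives the following.

**Proposition 1** [Va]. *If $\Gamma$ is admissible, then $\Gamma\backslash\Omega$ is a fake quadric $Y_\Gamma$ over any finite extension $L/\mathbf Q_p$. For every embedding $L\hookrightarrow\mathbf C$, the complex surface $Y_{\Gamma,\mathbf C}$ is the quotient of $\mathbf H\times\mathbf H$ by an irreducible torsion-free lattice. The commensurability class of that lattice does not depend on the embedding.*

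The main theorem of [MV] allows $K$ to be any totally real field. It says that only two commensurability classes contain admissible lattices, that Theorem A below holds for these classes, and that the quotients are as in Proposition 1.

**Theorem A** (Mendel–Vdovina). *Let $(K,\mathfrak d,p)$ be $(\mathbf Q(\sqrt7),\mathfrak p_2\mathfrak p_7,3)$ or $(\mathbf Q(\sqrt6),\mathfrak p_2\mathfrak p_3,5)$. Then the admissible lattices form exactly seven $G$-conjugacy classes, and all of them contain torsion.*

The proof in [MV] computes fundamental domains, presentations and subgroups of small index in Magma. We need none of these. We show that every admissible lattice contains the norm one group of a maximal order. The count $7=4+1+1+1$ is then read off from a quadratic form on $\mathbf F_2^4$.

Searching between a norm one group and its normalizer is the method of [Dž]. The difficulty is to show that this search misses nothing, since the congruence subgroup problem is open for these groups [Ra]. Over $\mathbf Q(\sqrt7)$, the containment is visible in the subgroup diagram computed in [MV]. We deduce it in both cases from the stabilizer of a single flat in $T$.

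**Theorem B.** *Suppose that $K$ is real quadratic and that an admissible lattice exists. Then $(K,\mathfrak d,p)$ is one of the triples of Theorem A, or $(\mathbf Q(\sqrt{13}),\mathfrak o_K,3)$, or $(\mathbf Q(\sqrt{17}),\mathfrak o_K,2)$.*

The proof follows the volume and integrality sieve of [Dž], and does not use the census of [LSV]. The last two triples correspond to the two classes left undecided in [Dž].

**What is not proved here.** Our results fall short of the full theorem of [MV]. We do not exclude the last two triples of Theorem B, nor fields of degree greater than two. For those nonexistence statements, the only proof we know is the computation in [MV], which rests on [LSV].

Section 2 collects standard facts. Section 3 finds generators for the two relevant lattices. Section 4 proves Proposition 1 and Theorem A, and Section 5 proves Theorem B.

**Notation.**

- $D$ is the discriminant of $K$, $\omega(D)$ is its number of prime factors, and $\sigma:x\mapsto x'$ is the non-trivial automorphism of $K$.
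- $R=\mathfrak o_K[1/p]$, and $\mathfrak p_n$ is a prime of norm $n$.
- $\chi$ is the orbifold Euler characteristic.
- $\Delta^{(2)}$ is the subgroup generated by the squares in a group $\Delta$.

## 2. Quaternionic $S$-arithmetic groups

This material is standard, and the proofs follow [Bo], [LSV] and [MV]. For quaternion algebras we refer to [Vo].

For $\mathfrak l\nmid\mathfrak d$, the hereditary orders of $B_{\mathfrak l}$ are the vertices and edges of the tree $T_{\mathfrak l}$. An element of $B^\times$ preserves the bipartition of $T_{\mathfrak l}$ exactly when its reduced norm has even valuation. A finite group preserving the bipartition fixes a vertex. By strong approximation, $B^1$ is dense in the norm one finite idèles away from $\mathfrak q$, and likewise for $\mathfrak p$.

### 2.1. Maximal lattices

Let $\mathfrak O$ be a hereditary $R$-order of level $\mathfrak n$. Let $\Psi=\Psi_{\mathfrak O}$ be its stabilizer in $\operatorname{Aut}_{\mathbf Q}(B)$, and put
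$$\Phi=\Psi\cap (B^\times/K^\times),\qquad \Phi^1=\mathfrak O^1/\{\pm1\}.$$

**Lemma 2.** *The commensurator of $\Phi^1$ in $G$ lies in $\operatorname{Aut}_{\mathbf Q}(B)$. Every lattice $\Gamma$ commensurable with $\Phi^1$ preserves a hereditary $R$-order.*

*Proof.* Let $g$ commensurate $\Phi^1$. For $\delta$ in a finite-index subgroup of $\mathfrak O^1$, the element $g(\delta)$ lies in $\mathfrak O^1$ up to a central factor of square one. Thus $g(\delta^2)\in B$. By strong approximation, these $\delta^2$ are dense near $1$ in $(B\otimes\mathbf Q_\ell)^1$ for $\ell\ne p$. They therefore span $B$ over $\mathbf Q$, and $g(B)=B$.

It follows that $\Gamma$ acts on $R$-orders, with finite orbits. Take the orbit of a maximal order, and take its circumcenter in each $T_{\mathfrak l}$ with $\mathfrak l\nmid p\mathfrak d$. These vertices and edge midpoints define a $\Gamma$-invariant hereditary order. ∎

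### 2.2. Volumes

Let $S$ be the set of primes dividing $p\mathfrak d\mathfrak n$. Let $V\le K^\times/K^{\times2}$ consist of the totally positive classes with even valuation outside $S$. Let $C$ be the quotient of the narrow class group $\mathrm{Cl}^+$ by the squares and the primes of $S$, and put $t=|C|$. By strong approximation, the idelic reduced norm identifies the conjugacy classes of hereditary $R$-orders of level $\mathfrak n$ with $C$.

**Lemma 3.** *The reduced norm induces an isomorphism $\Phi/\Phi^1\cong V$, and $|V|=2^{|S|}t$.*

*Proof.* An element of norm one normalizing $\mathfrak O$ fixes each local maximal order containing $\mathfrak O$, and so lies in $\mathfrak O$. This gives injectivity.

A representative of a class in $V$ is a reduced norm from $B$, by Hasse–Schilling. It is also a reduced norm from every local normalizer of $\mathfrak O$. Strong approximation now gives surjectivity.

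By Hilbert 90, the classes in $V$ with all valuations even are those of the positive divisors of $D$. They form a group of order $2^{\omega(D)-1}=|\mathrm{Cl}^+/\mathrm{Cl}^{+2}|$. The quotient of $V$ by this group is the kernel of $\mathbf F_2^S\to \mathrm{Cl}^+/\mathrm{Cl}^{+2}$, and the cokernel of that map is $C$. ∎

The volume formula [Pr] gives
$$\chi(\Phi^1)=\tfrac12\zeta_K(-1)\prod_{\mathfrak l\mid p\mathfrak d}(N\mathfrak l-1)\prod_{\mathfrak l\mid\mathfrak n}(N\mathfrak l+1).$$
Hence
$$\chi(\Phi)=\frac{\zeta_K(-1)}{2t}\prod_{\mathfrak l\mid p\mathfrak d}\frac{N\mathfrak l-1}{2}\prod_{\mathfrak l\mid\mathfrak n}\frac{N\mathfrak l+1}{2}.\tag{2.1}$$
Sharing each cell of $T$ equally among its vertices gives
$$\chi(\Phi)=\frac{(p-1)^2}{4}\sum_{w\in\Phi\backslash T^{(0)}}\frac1{|\Phi_w|}.\tag{2.2}$$
We evaluate $\zeta_K(-1)$ by Siegel's formula [Za], in which $\sigma_1$ is the sum of divisors:
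$$60\,\zeta_K(-1)=\sum_{k^2<D,\ k\equiv D\ (2)}\sigma_1\Bigl(\frac{D-k^2}{4}\Bigr).\tag{2.3}$$

### 2.3. Elliptic elements

Call a non-trivial element of $G$ *elliptic* if it fixes a point of $\Omega$. The fixed points of $\beta\in B\smallsetminus K$ on $\mathbf P^1(\mathbf C_p)$ are its eigenlines. So $\beta$ is elliptic exactly when neither $\mathfrak p$ nor $\mathfrak q$ splits in $K(\beta)$, and then $\beta$ lies in a compact torus of $G$.

Since the square of any element of $\Psi$ lies in $\Phi$, elliptic elements of $\Psi$ have finite order. An involution exchanging the factors has the form $(x,y)\mapsto(hy,h^{-1}x)$, and is always elliptic.

## 3. Generators for two lattices

In this section $\mathfrak O$ is maximal, and the data are those of one row below, with $\mathfrak d=\mathfrak p_2\mathfrak r$.

| $p$ | $K$ | $\zeta_K(-1)$ | $\mathfrak r$ | $\mathfrak p$ | $a$ | $b$ | $aa'$ | $bb'$ |
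|---|---|---|---|---|---|---|---|---|
| $3$ | $\mathbf Q(\sqrt7)$ | $2/3$ | $\mathfrak p_7$ | $(3,\sqrt7-1)$ | $3+\sqrt7$ | $7+2\sqrt7$ | $2$ | $21$ |
| $5$ | $\mathbf Q(\sqrt6)$ | $1/2$ | $\mathfrak p_3$ | $(5,\sqrt6-1)$ | $3+\sqrt6$ | $8-3\sqrt6$ | $3$ | $10$ |

The genus field is $K(\sqrt{-1})$ or $K(\sqrt{-3})$ respectively, and $\mathfrak p$ is inert in it. So $t=1$, and all maximal $R$-orders are conjugate. As $\mathfrak d'=\mathfrak d$, the automorphism $\sigma$ extends to $B$, and some extension preserves $\mathfrak O$. By (2.1),
$$\chi(\Phi)=1/2,\qquad \chi(\Psi)=1/4.$$

The elements $a,a',b,b'$ lie in $V$. Only $b$ has odd valuation at $\mathfrak p$, and only $b'$ at $\mathfrak q$. None of $a,a',aa'$ is a square. Since $|V|=16$, these four elements form a basis. Define a non-degenerate quadratic form on $V$ by
$$Q(v)=x_1y_1+x_2y_2\in\mathbf F_2,\qquad v=a^{x_1}a'^{\,x_2}b^{y_1}b'^{\,y_2}.$$
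Its zeros are the four elements of $V^\sigma=\langle aa',bb'\rangle$, together with $a,b,a'b$ and their conjugates. It takes the value $1$ on $ab,aa'b,abb'$ and their conjugates.

### 3.1. Torsion

**Lemma 4.**

1. *Every element of prime order in $\Psi$ is an involution in $\Phi$.*
2. *An involution in $\Phi$ of norm $v$ is elliptic if and only if $Q(v)=1$.*
3. *If $Q(v)=1$, or if $v\in V$ has odd valuation at $\mathfrak r$, then $v$ is the norm of an involution in $\Phi$.*

*Proof.* (1) An element of odd prime order $\ell$ forces $\cos(2\pi/\ell)\in K$. Then $\ell=3$ and $\sqrt{-3}\in B$. This is impossible, as $-3$ is a square in $K_{\mathfrak r}$. An involution outside $\Phi$ would descend $B$ to $\mathbf Q$. Then $B$ would split at $\mathfrak r$, which has local degree two.

(2) An involution of norm $v$ is a square root of $-v$. So $-v$ is a non-square at $\mathfrak p_2$ and $\mathfrak r$, and the involution is elliptic unless $-v$ is a square at $\mathfrak p$ or $\mathfrak q$. Modulo $\mathfrak q$, the triple $(a,a',b)$ is $(2,1,2)$ for $p=3$ and $(2,4,1)$ for $p=5$. This gives the following table.

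| $p$ | $-v$ square at $\mathfrak q$ | $-v$ square at $\mathfrak p$ | remaining zeros of $Q$ |
|---|---|---|---|
| $3$ | $a,\ aa',\ b,\ a'b$ | $a',\ aa',\ b',\ ab'$ | $1,\ bb',\ aa'bb'$ |
| $5$ | $1,\ a',\ b,\ a'b$ | $1,\ a,\ b',\ ab'$ | $bb',\ aa',\ aa'bb'$ |

All entries are zeros of $Q$, so it remains to see that no involution has its norm in the last column. Those classes are represented by $7,3,6$ and by $15,2,5$ respectively. In each triple, the negative of the first number is a square at $\mathfrak p_2$, and the negatives of the other two are squares at $\mathfrak r$.

(3) In both cases $v\notin V^\sigma$. Up to rational squares, $vv'$ is then one of $2,21,42$ if $p=3$, and one of $3,10,30$ if $p=5$. None of these is a square in $\mathbf Q_2$, so $-v$ is a non-square at $\mathfrak p_2$.

It is also a non-square at $\mathfrak r$. Indeed, up to conjugation the only classes of even valuation to check are $abb'\sim3a$ for $p=3$ and $aa'b\sim2b$ for $p=5$. Here $-3a\equiv5 \bmod \mathfrak p_7$ and $-2b\equiv2\bmod\mathfrak p_3$.

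Thus $\sqrt{-v}\in B$. It fixes a vertex of every $T_{\mathfrak l}$ with $\mathfrak l\notin S$, so a conjugate of it normalizes $\mathfrak O$. ∎

### 3.2. The stabilizer of a flat

**Proposition 5.** *The group $\Phi$ is generated by its elliptic involutions, and $\Phi^{(2)}=\Phi^1$.*

*Proof.* Put $z=\sqrt{-2}$ if $p=3$, and $z=1+\sqrt{-1}$ if $p=5$. In $E=K(z)$, the prime $\mathfrak r$ is inert, $\mathfrak p_2$ does not split, and $\mathfrak p,\mathfrak q$ split. We may therefore assume $z\in\mathfrak O$. As $z$ has norm $2$ and $\mathfrak p_2\mid\mathfrak d$, it generates a subgroup $Z\le\Phi$, of order $p-1$.

On each tree, $z$ acts as $\operatorname{diag}(\zeta,1)$ with $\zeta$ a primitive $(p-1)$-th root of unity. Its fixed set is a line. At each vertex of that line, $Z$ permutes the other $p-1$ edges transitively. Let $F\subset T$ be the product of the two lines.

Let $\Pi$ be the normalizer of $Z$ in $\Phi$, and let $A=\Pi\cap (E^\times/K^\times)$. The group $\Pi$ preserves $F$, and $A$ acts on $F$ by translations. An element of $\Pi\smallsetminus A$ induces the non-trivial automorphism of $E/K$. It is therefore a pure quaternion, and so an involution.

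*Step 1: $\Phi$ is transitive on the vertices of $T$.* By Lemma 4(1), a vertex stabilizer $\Phi_w$ is a $2$-group.

Suppose $p=5$. As a subgroup of $\mathrm{SO}(3)$, the group $\Phi_w$ is cyclic or dihedral. It has no element of order $8$, since $\sqrt2\notin K$. Thus $|\Phi_w|\le8$.

Suppose $p=3$. Norms from $\Phi_w$ have even valuation at $\mathfrak p$ and $\mathfrak q$, so they lie in $\langle a,a'\rangle$. No involution has norm $1$, $a$ or $a'$, because $-1$ is a square at $\mathfrak p_2$ and $-a,-a'$ are squares at $\mathfrak p_7$. Hence $\Phi_w$ embeds in $V$, with image in $\{1,aa'\}$.

In both cases $|\Phi_w|\le(p-1)^2/2$. But (2.2) says $\sum 1/|\Phi_w|=2/(p-1)^2$. So there is one orbit, and equality holds.

For $w\in F$, the group $\Phi_w$ is thus $Z$ if $p=3$, and dihedral of order $8$ if $p=5$. In either case $Z$ is its only cyclic subgroup of order $p-1$. Consequently,
$$\text{an element of $\Phi$ taking one vertex of $F$ into $F$ lies in $\Pi$.}\tag{3.1}$$

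*Step 2: every edge of $F$ is inverted by an element of $\Pi\smallsetminus A$.* By Step 1 and (3.1), some $s\in\Pi$ takes one endpoint $w$ to the other. It suffices to arrange $s\notin A$, for then $s$ is an involution.

If $p=5$, then $\Phi_w\not\le A$, and we adjust $s$ by an element of $\Phi_w$. If $p=3$, the norm of $s$ has $y_1+y_2=1$, and hence odd valuation at $\mathfrak r$. Since $\mathfrak r$ is inert in $E$, we get $s\notin A$.

*Step 3: the conjugates of $\Pi$ generate $\Phi$.* Call an edge *flat* if it is a $\Phi$-translate of an edge of $F$. By (3.1), the flat edges at a vertex of $F$ are exactly those lying in $F$. The other $\mathfrak p$-edges at that vertex form one $Z$-orbit. So the non-flat $\mathfrak p$-edges of $T$ form one $\Phi$-orbit.

By strong approximation, $\Phi$ is transitive on the edges of $T_{\mathfrak p}$. For a fixed edge $\varepsilon$ of $T_{\mathfrak p}$, both kinds of edge therefore occur among the $\varepsilon\times\{u\}$. Choose adjacent vertices $u_0,u_1$ of $T_{\mathfrak q}$ such that $\varepsilon\times\{u_0\}$ is flat and $\varepsilon\times\{u_1\}$ is not. After translating, $\varepsilon\times\{u_0\}\subset F$.

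Let $s\in\Pi$ invert this edge. Then $u_1$ and $su_1$ are neighbors of $u_0$ off the fixed line of $Z$. Multiplying $s$ by an element of $Z$, we may assume $su_1=u_1$. Now $s$ also inverts the non-flat edge $\varepsilon\times\{u_1\}$.

The same argument applies to $\mathfrak q$-edges. So the normal closure of $\Pi$ inverts every edge of $T$, and is transitive on vertices. It contains a vertex stabilizer by (3.1), and hence equals $\Phi$.

*Step 4: conclusion.* The kernel of the action of $A$ on $F$ is a finite subgroup of $E^\times/K^\times$, hence cyclic. So the abelian group $A$ is generated by three elements, and $\Pi^{(2)}=A^{(2)}$ has index at most $16$ in $\Pi$. By Step 3 and Lemma 3, the maps
$$\Pi/A^{(2)}\longrightarrow\Phi/\Phi^{(2)}\longrightarrow V$$
are onto. As $|V|=16$, both are isomorphisms. This proves $\Phi^{(2)}=\Phi^1$.

The image of $A$ has index two in $V$ and has even valuation at $\mathfrak r$. So the preimage in $\Pi$ of a class of odd valuation at $\mathfrak r$ is a coset of $A^{(2)}$ consisting of involutions. Among these classes are
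$$ab,\ a'b',\ aa'b,\ aa'b'\quad(p=3),\qquad\qquad ab,\ a'b',\ abb',\ a'bb'\quad(p=5).$$
In each case the four classes span $V$, so the four cosets generate $\Pi$. They consist of elliptic involutions by Lemma 4(2). Step 3 finishes the proof. ∎

## 4. Non-archimedean uniformization and fake quadrics

Let $B^\dagger/K$ be the totally indefinite quaternion algebra of discriminant $p\mathfrak d$. We use the following results [Va, Lemma 2.9, Corollary 3.14, Section 5, Proposition A.1]. For every sufficiently small finite-index subgroup $\Gamma_0\le\Phi^1$, the quotient $Y_0=\Gamma_0\backslash\Omega$ is a smooth projective surface over $L$. Its canonical bundle is ample, and $c_1^2=2c_2=8\chi(\Gamma_0)$. For any $L\hookrightarrow\mathbf C$, it becomes the quotient of $\mathbf H\times\mathbf H$ by a torsion-free lattice in the commensurability class of $B^\dagger$.

*Proof of Proposition 1.* As in [MV], choose such a $\Gamma_0$ normal in $\Gamma$. The finite group $\Gamma/\Gamma_0$ acts freely on $Y_0$, and algebraically by GAGA. So the quotient $Y_\Gamma$ is smooth and projective, with ample canonical bundle and $c_1^2=2c_2=8$.

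Over $\mathbf C$, its universal cover is $\mathbf H\times\mathbf H$, and its deck group contains that of $Y_0$ with finite index. The deck group thus lies in the class of $B^\dagger$, whatever the embedding. In particular it is irreducible, so the irregularity vanishes [MS]. ∎

*Proof of Theorem A.* Let $\Gamma$ be admissible. By Lemma 2 it preserves a hereditary order, of level $\mathfrak n$ say. By (2.1),
$$1\ge\frac14\prod_{\mathfrak l\mid\mathfrak n}\frac{N\mathfrak l+1}{2}.$$
In both fields every prime of norm at most $7$ divides $p\mathfrak d$, so $\mathfrak n$ is trivial. After conjugation, $\Gamma$ has index $4$ in the group $\Psi$ of Section 3.

An elliptic involution lies in no conjugate of $\Gamma$. It therefore acts on $\Psi/\Gamma$ as a double transposition. By Proposition 5, $\Phi$ acts through the Klein four-group, and $\Phi^1=\Phi^{(2)}$ acts trivially. Hence $\Phi^1\le\Gamma$.

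Since $V$ is a free $\mathbf F_2[\langle\sigma\rangle]$-module, we have $\Psi/\Phi^1\cong V\rtimes\langle\sigma\rangle$. By Lemma 4 and Section 2.3, the admissible subgroups of $\Psi$ correspond to the subgroups $\bar\Gamma$ of order $8$ such that $Q$ vanishes on $W=\bar\Gamma\cap V$.

As $Q$ is non-degenerate, $\dim W\le2$. So $W$ is a plane, $\bar\Gamma\not\le V$, and $W$ is $\sigma$-stable. Either $W=V^\sigma$, or $W=\langle v,v'\rangle$ for a zero $v\notin V^\sigma$ of $Q$. This leaves four planes, and $Q$ vanishes on each:
$$\langle aa',bb'\rangle,\qquad\langle a,a'\rangle,\qquad\langle b,b'\rangle,\qquad\langle a'b,ab'\rangle .$$

Given $W$, choosing $\bar\Gamma$ means choosing an involution of $(V/W)\rtimes\langle\sigma\rangle$ outside $V/W$. For the first plane this group is $(\mathbf Z/2)^3$, which gives four conjugacy classes. For each other plane it is dihedral of order $8$, which gives one. So there are seven classes under $\Psi$.

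Suppose that $g\in G$ conjugates one of these lattices to another. By Lemma 2, $g(\mathfrak O)$ is a maximal order of $B$, and it is normalized by $\Phi^1$. By strong approximation, $\Phi^1$ fixes only one vertex of each $T_{\mathfrak l}$ with $\mathfrak l\notin S$. So $g\in\Psi$, and the seven classes remain distinct under $G$.

Finally, we exhibit torsion. If $p=5$, then $z^2$ is an involution in $\Phi^1$. If $p=3$, the first two planes contain $aa'=\operatorname{Nrd}(z)$, so $z\in\Gamma$. The last two contain a class of odd valuation at $\mathfrak r$, and Lemma 4(3) applies. ∎

## 5. Other real quadratic fields

Let $\Gamma\le\Psi_{\mathfrak O}$ be admissible, with $\mathfrak O$ hereditary of level $\mathfrak n$. Put $e=[\Gamma:\Gamma\cap\Phi]\le2$ and $m=[\Phi:\Gamma\cap\Phi]$, so that
$$m\,\chi(\Phi)=e.\tag{5.1}$$
If $e=2$, then $\mathfrak d$ and $\mathfrak n$ are $\sigma$-stable and $[\Psi:\Gamma]=m$.

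### 5.1. Divisors of the index

**Lemma 6.**

1. *We have $3\mid m$, unless a prime of $p\mathfrak d$ splits in $K(\sqrt{-3})$ or a prime of $\mathfrak n$ has norm $\equiv2\bmod3$.*
2. *We have $2\mid m$ if some $v\in V$ has odd valuation at all primes of $\mathfrak n$, and $-v$ is a non-square at all primes of $p\mathfrak d$. This holds when $D$ is prime.*
3. *If $p=2$, $\mathfrak d=\mathfrak o_K$, and $\mathfrak n$ is trivial or has norm $5$, then $4\mid m$.*
4. *Let $\mathfrak d=\mathfrak n=\mathfrak o_K$ and $t=1$. Then $2e\mid m$ if $p=5$, and $4e\mid m$ if $p=2$ or $(D,p)=(28,3)$. In the last case we may also allow $\mathfrak n=\mathfrak p_2$.*
5. *If $(D,p)=(21,5)$, $\mathfrak d=\mathfrak p_3\mathfrak p_4$ and $\mathfrak n=\mathfrak o_K$, then $2e\mid m$.*

*Proof.* Consider a finite subgroup of $\Phi$, or of $\Psi$ if $e=2$, whose elements of prime order are all elliptic. It acts freely on the $m$ cosets, so its order divides $m$.

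If an elliptic $\beta\in B^\times$ normalizes some hereditary order of level $\mathfrak n$, then a conjugate of $\beta$ lies in $\Phi$. Indeed, $\mathfrak p$ splits in the class field of $C$ but not in $K(\beta)$. So conjugating that order by idèles of $K(\beta)$ reaches every class in $C$.

For (1), take $\beta$ to be a primitive cube root of unity. It has an eigenline modulo each prime of $\mathfrak n$, and so fixes an edge there. For (3), take $\beta=1+\sqrt{-1}$ and argue in the same way. For (2), take $\beta=\sqrt{-v}$, which inverts an edge at each prime of $\mathfrak n$. When $D$ is prime, $|\mathrm{Cl}^+|$ is odd, so some $v\in V$ has odd valuation at all of $S$.

(4) If $p=5$, put $c=5$ and $\beta=\sqrt{-5}$. Otherwise put $c=1$ and $\beta=1+\sqrt{-1}$. Choose an odd prime $\ell\mid D$, and let $B_0/\mathbf Q$ be ramified exactly at $\ell$ and $\infty$. Then $B=B_0\otimes K$ and $\sqrt{-cD}\in B_0$. The involution $\tau=1\otimes\sigma$ negates $\sqrt{-c}=\sqrt{-cD}/\sqrt D$. So $H=\langle\beta,\tau\rangle$ is dihedral of order $4$ or $8$ respectively, and its non-trivial elements are elliptic.

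We check that $H$ preserves a maximal $R$-order. For $\mathfrak l\nmid p$, the element $\beta$ preserves the bipartition of $T_{\mathfrak l}$. If $\mathfrak l\ne\mathfrak l'$, choose a $\beta$-fixed vertex of $T_{\mathfrak l}$ and its $\tau$-image in $T_{\mathfrak l'}$. If $\mathfrak l=\mathfrak l'$, it suffices that $\tau$ fix a vertex. This is clear where $B_0$ splits. At $\ell$, write $B_0\otimes\mathbf Q_\ell=(u,D)$ with $u$ a unit, and use the maximal order generated by $i$ and $j/\sqrt D$.

As $t=1$, a conjugate of $H$ lies in $\Psi$. For level $\mathfrak p_2$, note that a $2$-group fixing a vertex of a trivalent tree also fixes an edge.

(5) Again $t=1$. Put $x=15+\sqrt{21}$, which has norm $204$. The algebra $(-30,-x)_K$ is ramified at $\mathfrak p_3$ and split at all other odd primes. By parity it is $B$. Since $xx'=204$, the formulas
$$g(i)=i,\qquad g(j)=2x^{-1}(i+\sqrt{21})\,j$$
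define a $\sigma$-semilinear automorphism with $g^2(j)=-j$. So $g^2$ is conjugation by $i=\sqrt{-30}$, an elliptic involution.

The order $R[i,j]$ is maximal and $g$-stable away from $2$, $3$ and $17$. At $2$ and $3$ the maximal order is unique, and the split prime $17$ is handled as in (4). Thus a conjugate of $\langle g\rangle$ lies in $\Psi$. ∎

### 5.2. Bounding the discriminant

By (2.1) and (5.1), the numerator of $\zeta_K(-1)$ is a power of $2$. Its denominator divides $60$ by (2.3). So the odd part of $(p-1)^2$ divides $15$, and $p-1$ is a power of $2$.

We have $\zeta_K(-1)=D^{3/2}\zeta_K(2)/4\pi^4$. Keeping only the Euler factors at $S$ gives
$$D^{3/2}\,m\prod_{\mathfrak l\in S}c_{\mathfrak l}\le16\pi^4t,\qquad c_{\mathfrak l}=\frac{(N\mathfrak l)^2}{2(N\mathfrak l\pm1)},\tag{5.2}$$
with sign $+$ for $\mathfrak l\mid p\mathfrak d$ and $-$ for $\mathfrak l\mid\mathfrak n$. The only factor less than $1$ is $2/3$, which comes from a prime of norm $2$ dividing $p\mathfrak d$.

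Put $r=2$ if two primes of norm $2$ divide $p\mathfrak d$, and $r=p$ otherwise. Then $r$ splits in $K$, and an even number of the primes of $p\mathfrak d$ do not lie over $r$.

If $r=2$, Lemma 6(1) leaves three possibilities:

- $m\ge3$;
- some $c_{\mathfrak l}\ge3$;
- $3$ ramifies in $K$, and $p\mathfrak d$ is divisible by $\mathfrak p_3$ and, by parity, by a prime of norm at least $5$.

In each case $m\prod c_{\mathfrak l}\ge\frac49\cdot\frac98\cdot\frac{25}{12}$.

If $r>2$, a prime of norm $2$ in $\mathfrak d$ is accompanied by a prime of larger norm. So $\prod c_{\mathfrak l}\ge(9/8)^2$ for $r=3$, and $\prod c_{\mathfrak l}\ge\frac34c_{\mathfrak p}^2$ for $r\ge5$. Altogether,
$$D^{3/2}/t\ \le\ 1500,\quad 1232,\quad 479,\quad 33\qquad\text{for }r=2,\quad r=3,\quad r=5,\quad r\ge17 .$$

Since $t\le2^{\omega(D)-1}$, and $D\ge780$ when $\omega(D)=4$, these bounds force $\omega(D)\le3$ and $D\le330$.

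If $r\ge17$, the bounds leave $D\in\{5,8,12\}$, and (5.2) excludes $p\ge257$. So $p=17$, which splits only for $D=8$. There (2.1) gives $\chi(\Phi)\ge8/3$, contradicting (5.1).

Now let $r\le5$. By genus theory, a non-trivial character of $C$ comes from a factorization $D=D_1D_2$ into fundamental discriminants with $r$ split in both $\mathbf Q(\sqrt{D_i})$. Thus $t=4$ would force $D\ge4\cdot11\cdot19$. Within our bounds, $t=2$ is possible only for
$$(r,D)=(2,105),\ (2,161),\ (3,88),\ (5,44),\ (5,76).$$
The following fields remain, with zeta values from (2.3).

| $r$ | $D$ | $6\zeta_K(-1)$, in the same order |
|---|---|---|
| 2 | **17, 33, 41**, 57, **65**, 73, 89, 97, 105, 113, 129, **161** | 2, 6, 8, 14, 16, 22, 26, 34, 36, 36, 50, 64 |
| 3 | **13, 28**, 37, 40, 61, 73, 76, 85, 88, 97, 109 | 1, 4, 5, 7, 11, 22, 19, 18, 23, 34, 27 |
| 5 | **21, 24, 29, 41**, 44, 56, 61, 76 | 2, 3, 3, 8, 7, 10, 11, 19 |

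The numerator of $\zeta_K(-1)$ is a power of $2$ only for the discriminants in bold.

### 5.3. The remaining cases

*Proof of Theorem B.* Put $\mathfrak e=p\mathfrak d/r$, a product of an even number of primes. Equation (5.1) becomes
$$m\prod_{\mathfrak l\mid\mathfrak e}\frac{N\mathfrak l-1}2\prod_{\mathfrak l\mid\mathfrak n}\frac{N\mathfrak l+1}2=e\mu,\qquad \mu=\frac{8t}{(r-1)^2\zeta_K(-1)}.$$
Here $t=1$ unless $D=161$. We also know that $\mathfrak e$ and $\mathfrak n$ are $\sigma$-stable if $e=2$, and that $m$ is even if $D$ is prime.

The table lists all solutions under these constraints. The column of norms includes every prime not over $r$ that is small enough to occur. A star marks a pair of conjugate primes. The last column gives the part of Lemma 6 that excludes the solution.

| $(r,D)$ | $\mu$ | norms | $\mathfrak e$ | $\mathfrak n$ | $m$ | excluded by |
|---|---|---|---|---|---|---|
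| $(2,17)$ | $24$ | $9,13^*,17,19^*,25,43^*,47^*,49$ | $1$ | $1$ | $24e$ | not excluded |
| $(2,33)$ | $8$ | $3,11,17^*,25,29^*,31^*$ | $1$ | $1$ or $\mathfrak p_3$ | $8e$ or $4e$ | (1) |
| | | | $\mathfrak p_3\mathfrak p_{17}$ | $1$ | $1$ | (2), $v=6$ |
| $(2,41)$ | $6$ | $5^*,9$ | $1$ | $1$ | $6e$ | (4) |
| | | | $1$ | $\mathfrak p_5$ | $2$ | (3) |
| $(2,65)$ | $3$ | $5,7^*,9,13$ | $1$ | $1$ or $\mathfrak p_5$ | $3e$ or $e$ | (3) |
| $(2,161)$ | $3t/4$ | $5^*,7$ | $1$ | $1$ | $3$ | (3) |
| $(3,13)$ | $12$ | $4,13,17^*,23^*,25$ | $1$ | $1$ | $12e$ | not excluded |
| $(3,28)$ | $3$ | $2,7,19^*,25$ | $1$ | $1$ or $\mathfrak p_2$ | $3e$ or $2e$ | (4) |
| | | | $1$ | $\mathfrak p_2\mathfrak p_7$ | $1$ | (2), $v=(3+\sqrt7)(7+2\sqrt7)$ |
| | | | $\mathfrak p_2\mathfrak p_{25}$ | $1$ | $1$ | (2), $v=15(3+\sqrt7)$ |
| | | | $\mathfrak p_2\mathfrak p_7$ | $1$ | $2e$ | occurs (Theorem A) |
| $(5,21)$ | $3/2$ | $3,4,7$ | $1$ | $1$ | $3$ | (4) |
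| | | | $\mathfrak p_3\mathfrak p_4$ | $1$ | $e$ | (5) |
| | | | $\mathfrak p_3\mathfrak p_7$ | $1$ | $1$ | (2), $v=5(7+\sqrt{21})/2$ |
| $(5,24)$ | $1$ | $2,3$ | $1$ | $1$ | $e$ | (4) |
| | | | $1$ | $\mathfrak p_3$ | $1$ | (2), $v=5(3+\sqrt6)$ |
| | | | $\mathfrak p_2\mathfrak p_3$ | $1$ | $2e$ | occurs (Theorem A) |
| $(5,29)$ | $1$ | $4$ | $1$ | $1$ | $e$ | (4) |

For $(r,D)=(5,41)$ there is no solution, since $e\mu\le3/4$ while the left side is at least $1$. The four rows that are not excluded are the four triples in the statement. ∎
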